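\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde{\omega}}

\begin{document}
\title{Symmetry and Duality for Bounded Vorticity:\\
A Short Proof of a Theorem of Elgindi and Jeong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi and Jeong proved that the $2D$ Euler equation on the plane has a unique global solution in the class of bounded, $m$-fold symmetric vorticities, $m\ge3$, with no decay at infinity. We give a short and self-contained proof.

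In complex notation, the velocity divided by $z$ is a multiplicative convolution of the vorticity with one integrable function. Truncating this function at distance $\eps$ from its poles changes it by $O(\eps)$ in $L^1$ and leaves a weighted gradient of size $O(\log(1/\eps))$ in $L^1$. No other kernel estimate is needed. Uniqueness follows, directly for distributional solutions, from a duality identity and the linear Gr\"onwall inequality. Existence follows by time stepping and weak compactness. The only flows in the proof are those of $C^1$ vector fields.
\end{abstract}

\tableofcontents

\section{Introduction}

A planar fluid with merely bounded vorticity is at a borderline in two ways. At small scales its velocity misses being Lipschitz by a logarithm, and at large scales it may grow linearly, so that the Biot--Savart integral diverges. Elgindi and Jeong \cite{EJ} showed that a discrete rotational symmetry is enough to restore existence and uniqueness. The point of this paper is that the proof becomes short when two solutions are compared in a norm which respects the scaling of the problem, and when it is the test function, rather than the vorticity, that is moved along a flow.

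\subsection{The $2D$ Euler equation}

In vorticity form, the Cauchy problem on $\RR^2$ reads
\begin{equation}\label{eq:euler}
\partial_t\om+u\cdot\nabla\om=0,\qquad
\nabla\cdot u=0,\qquad \nabla\times u=\om,\qquad \om(0)=\om_0 .
\end{equation}
For decaying vorticity the velocity is $u=K*\om$, where
\[
K(x)=\frac1{2\pi}\nabla^\perp\log|x|=\frac1{2\pi}\frac{x^\perp}{|x|^2},
\]
and Yudovich \cite{Y} proved global existence and uniqueness for vorticity in $L^1\cap L^\infty$. Without decay, \eqref{eq:euler} does not even determine $u$, since one may add the gradient of a harmonic polynomial.

\subsection{Bounded vorticity with rotational symmetry}

Let $O$ be the rotation by $2\pi/m$. A function $f$ is \emph{$m$-fold symmetric} if $f(Ox)=f(x)$, and a vector field $v$ is $m$-fold symmetric if $v(Ox)=Ov(x)$. We prove the following result, which is Theorem A and Theorem 1 of \cite{EJ}.

\begin{theoremA}[Elgindi--Jeong]
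Let $m\ge3$. Every bounded, $m$-fold symmetric $\om_0$ is the initial value of exactly one $m$-fold symmetric solution $\om\in L^\infty([0,\infty);L^\infty(\RR^2))$ of \eqref{eq:euler}.
\end{theoremA}

The precise statement, which includes the recovery of $u$ from $\om$, is Theorem \ref{thm:main} below.

\subsubsection*{Previous results}

Without symmetry, well-posedness is known for bounded velocity and vorticity (Serfati \cite{S}) and for various classes of velocities with sublinear growth \cite{BMP,CK,CoKo}. The velocities in Theorem A may grow linearly. That symmetry makes the Biot--Savart kernel integrable at infinity was observed by Elgindi \cite{E}, and this is the basis of our proof as it is of the proof in \cite{EJ}.

The argument in \cite{EJ} adapts the Lagrangian method of Marchioro and Pulvirenti \cite{MP}. After a scale-invariant log-Lipschitz estimate for the velocity, it compares the flows of two solutions through
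\begin{equation}\label{eq:EJ}
\int_{\RR^2}\frac{|\Phi_t(x)-\tilde\Phi_t(x)|}{|x|}\,
\frac{|\om_0(x)|}{1+|x|^3}\,dx .
\end{equation}
This requires a weighted estimate for differences of the kernel, proved in four regions by symmetrizing in each of the two variables, followed by the inequalities of Jensen and Osgood. Existence comes from an iteration of log-Lipschitz flows in the same distance. Choi \cite{Ch} recently extended the result to all acute sectors, again by means of \eqref{eq:EJ} with a modified weight. We do not know of an earlier proof of Theorem A along different lines.

For integrable vorticity, Yudovich's theorem has been given new proofs by Loeper \cite{Lo}, Crippa and Stefani \cite{CS}, and Drivas and La \cite{DL}. These too compare the flows of non-Lipschitz fields. An argument of that type applies to solutions which are transported by their flow. To reach all distributional solutions one adds a uniqueness theorem for the linear transport equation, such as those of \cite{DiL,BC,AB}.

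\subsubsection*{The role of duality}

We compare two solutions through the scale-invariant quantity
\[
D(t)=\sup_{x\neq0}\frac{|u(t,x)-\tilde u(t,x)|}{|x|}.
\]
Up to an error $O(\eps)$, the quotient at a given point is the integral of $\om-\tom$ against a truncated kernel. We transport this kernel backward in time along a truncated velocity, whose Lipschitz constant is $O(\log(1/\eps))$, and use it as a test function. The error is then amplified by at most $e^{Ct\log(1/\eps)}$. Hence $D(t)\le C\eps^{1-Ct}$, and $D$ vanishes for short times.

This removes the log-Lipschitz estimate, the functional \eqref{eq:EJ} with its kernel estimate, the lemmas of Jensen and Osgood, and the construction of non-Lipschitz flows. We use neither Yudovich's theorem nor any theory of singular integrals or rough transport equations. Beyond basic real analysis, we need the fundamental solution of the Laplacian, the theorems of Weyl and Liouville on holomorphic functions, the flow of a $C^1$ vector field, Gr\"onwall's inequality, and the Arzel\`a--Ascoli theorem.

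The individual devices have well-known precedents. The complex form of the kernel is the method of images, which is also used in \cite{Ch}. Its truncation is a scale-invariant version of Chorin's vortex blobs \cite{Cho}. Testing against a solution of the adjoint equation is Holmgren's method; for transport equations see \cite{DiL}. Letting a free parameter degenerate on a short time interval is the last step of Yudovich's own argument. The loss of an exponent proportional to time is familiar from Bahouri and Chemin \cite{BC}, and Eulerian uniqueness in a norm of $L^\infty$ type was obtained by Vishik \cite{V} through Littlewood--Paley theory. Existence by time stepping and compactness is carried out for integrable vorticity in \cite{CS}. Our contribution is to combine these into a direct proof of Theorem A.

\subsection{Outline of the paper}

Section \ref{sec:EU} contains the whole proof. We first recover the velocity, then truncate the kernel, and then prove uniqueness and existence. Section \ref{sec:cons}, which is not needed for Theorem A, derives a stability estimate and the Lagrangian description of the solution.

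\section{Existence and uniqueness}\label{sec:EU}

Fix $m\ge3$. From now on, ``symmetric'' means $m$-fold symmetric.

\begin{theorem}\label{thm:main}
\emph{(a)} For every bounded symmetric function $f$ there is exactly one symmetric vector field $u$ such that $|u(x)|/|x|$ is bounded and $\nabla\cdot u=0$, $\nabla\times u=f$ in distributions. It is given at every point by
\begin{equation}\label{eq:pv}
u(x)=\lim_{R\to\infty}\int_{|y|\le R}K(x-y)f(y)\,dy .
\end{equation}
\emph{(b)} For every bounded symmetric $\om_0$ there is exactly one $\om\in L^\infty([0,\infty);L^\infty(\RR^2))$, symmetric for a.e.\ $t$, such that
\begin{equation}\label{eq:distr}
\int_0^\infty\!\!\int\om\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,dt
+\int\om_0\,\varphi(0)\,dx=0
\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\RR^2),
\end{equation}
where $u(t)$ is the field that \emph{(a)} assigns to $\om(t)$.
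\end{theorem}

We identify $\RR^2$ with $\CC$, so that $z^\perp=iz$, and write $\CC_*=\CC\setminus\{0\}$ and $\zeta=e^{2\pi i/m}$. Integrals in $z$, $w$, $q$ are area integrals, and a dot is the Euclidean inner product. The positive constants $c,C$ depend only on $m$.

\subsection{An explicit formula for the velocity}

Set
\begin{equation}\label{eq:V}
k(q)=\frac{i}{2\pi}\,\frac1{1-\bar q^{\,m}},\qquad
Vf(z)=z\int k(q)f(zq)\,dq=\frac1{\bar z}\int k(w/z)f(w)\,dw ,
\end{equation}
with $Vf(0)=0$. The function $k$ has $m$ singularities of order one and decays like $|q|^{-m}$. Since $m\ge3$, it is integrable, and
\begin{equation}\label{eq:linear}
|Vf(z)|\le\|k\|_{L^1}\|f\|_{L^\infty}|z| .
\end{equation}

\begin{lemma}[Biot--Savart law]\label{lem:BS}
Part \emph{(a)} of Theorem \ref{thm:main} holds, with $u=Vf$.
\end{lemma}

\begin{proof}
We have $\prod_{j=1}^m(z-\zeta^jw)=z^m-w^m$, and $\nabla^\perp\log|F|=i\,\overline{F'/F}$ for holomorphic $F$. Therefore
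\begin{equation}\label{eq:images}
\frac1m\sum_{j=1}^mK(z-\zeta^jw)
=\frac1{2\pi m}\nabla_z^\perp\log|z^m-w^m|
=\frac{i}{2\pi}\,\frac{\bar z^{\,m-1}}{\bar z^{\,m}-\bar w^{\,m}} .
\end{equation}
The last expression is $\bar z^{-1}k(w/z)$ for $z\ne0$, and it vanishes for $z=0$.

Let $f_R=f\,\mathbf 1_{\{|w|\le R\}}$. Since $f_R$ is symmetric, the substitution $w\mapsto\zeta^jw$ and \eqref{eq:images} give $K*f_R=Vf_R$. By dominated convergence $Vf_R\to Vf$ pointwise, which is \eqref{eq:pv}. By \eqref{eq:linear} the convergence also holds in $L^1_{\rm loc}$. As $K*f_R$ has divergence $0$ and curl $f_R$, the field $Vf$ has divergence $0$ and curl $f$. Its symmetry, $Vf(\zeta z)=\zeta\, Vf(z)$, is read off from \eqref{eq:V}.

Let $v$ be the difference of two fields as in (a). Then $2\partial_{\bar z}\bar v=\nabla\cdot v-i\,\nabla\times v=0$, so $\bar v$ is entire. Since $|v(z)|/|z|$ is bounded, Liouville's theorem gives $v(z)=a\bar z$. Symmetry says that $a\bar\zeta=a\zeta$, and $\zeta^2\neq1$, so $a=0$.
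\end{proof}

\begin{example}[Radial vorticity]
The mean of $1/(1-\bar q^{\,m})$ over the circle $|q|=\rho$ is $1$ for $\rho<1$ and $0$ for $\rho>1$. For $f(z)=g(|z|)$, formula \eqref{eq:V} thus returns the familiar velocity $z^\perp|z|^{-2}\int_0^{|z|}s\,g(s)\,ds$.
\end{example}

\begin{remark}
Both halves of the proof fail for $m=2$: the function $k$ is not integrable, and the strain $a\bar z$ is symmetric. Counterexamples for $m\le2$ are given in \cite{EJ}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to prove (b). We begin with the usual reformulation of \eqref{eq:distr}. Let $\om$ be a solution with $|\om|\le M$. Taking $\varphi=\alpha(t)\psi(z)$ and using \eqref{eq:linear}, we see that $\int\om(t)\psi$ agrees for a.e.\ $t$ with a Lipschitz function whose initial value is $\int\om_0\psi$. Let $\psi$ run through a countable subset of $C_c^\infty$ that is dense in $L^1$. It follows that, after a change on a null set of times, $t\mapsto\om(t)$ is weak-$*$ continuous in $L^\infty$ with $\om(0)=\om_0$. Then $\om(t)$ is symmetric and bounded by $M$ for every $t$. Mollifying the test function and cutting it off in time, we get
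\begin{equation}\label{eq:weak}
\int\om(t)\varphi(t)-\int\om(t_0)\varphi(t_0)
=\int_{t_0}^t\!\int\om\,(\partial_s\varphi+u\cdot\nabla\varphi)\,dz\,ds
\end{equation}
for all $0\le t_0\le t$ and $\varphi\in C^1_c([t_0,t]\times\CC)$. Conversely, \eqref{eq:weak} and $\om(0)=\om_0$ imply \eqref{eq:distr}.

Next we truncate the kernel. Fix a smooth $\chi:[0,\infty]\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty]$. For $0<\eps\le\frac12$ put
\[
\ell=\log(1/\eps)\ge\log2,\qquad
k_\eps(q)=\chi\Big(\frac{|q^{-m}-1|}{\eps}\Big)\,k(q),
\]
and define $V_\eps$ by \eqref{eq:V} with the smooth function $k_\eps$ in place of $k$. The argument of $\chi$ is chosen so that $V_\eps f$ is still divergence free. We measure test functions by
\[
[\psi]=\int|z|\,|\nabla\psi(z)|\,dz .
\]

\begin{lemma}[Truncation]\label{lem:trunc}
We have
\begin{equation}\label{eq:kernel}
\|k-k_\eps\|_{L^1}\le C\eps,\qquad [k_\eps]\le C\ell .
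\end{equation}
If $f$ is symmetric and $|f|\le M$, then $V_\eps f$ is a symmetric, divergence-free $C^1$ field on $\CC_*$, and
\begin{equation}\label{eq:Veps}
|V_\eps f|\le CM|z|,\qquad |Vf-V_\eps f|\le CM\eps|z|,\qquad
|\nabla V_\eps f|\le CM\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $d(q)$ be the distance from $q$ to the $m$-th roots of unity, and let $r(q)=|q^{-m}-1|$. On the annulus $\frac12\le|q|\le2$, the function $r$ is Lipschitz and comparable to $d$. Off this annulus, $r\ge\frac78$. So the factor $\chi(r/\eps)$ equals $0$ where $d\le c\eps$, equals $1$ where $d\ge C\eps$ or $|q|\ge2$, and has gradient at most $C/d$. For $|q|\le2$ we have $|k|\le C/d$ and $|\nabla k|\le C/d^2$. For $|q|\ge2$ we have $|q||\nabla k|\le C|q|^{-m}$. In polar coordinates about each root, this gives
\[
\|k-k_\eps\|_{L^1}\le C\int_0^{C\eps}d\rho,\qquad
[k_\eps]\le C\int_{c\eps}^{3}\frac{d\rho}{\rho}+C\int_{|q|\ge2}|q|^{-m}\,dq .
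\]
This proves \eqref{eq:kernel}. The symmetry and the first two bounds in \eqref{eq:Veps} now follow from \eqref{eq:V}.

The operator $V_\eps$ has kernel $G(z,w)=\bar z^{-1}k_\eps(w/z)$, and
\[
|\nabla_zG(z,w)|\le C|z|^{-2}\big(|k_\eps(q)|+|q||\nabla k_\eps(q)|\big),
\qquad q=w/z .
\]
For fixed $\eps$ the bracket is $O((1+|q|)^{-m})$. By dominated convergence, $z\mapsto G(z,\cdot)$ is therefore a $C^1$ map from $\CC_*$ to $L^1$. Integrating the last bound with $dw=|z|^2dq$ gives $|\nabla V_\eps f|\le CM\ell$.

Finally, fix $w\ne0$ and let $h(z)=|z^m-w^m|/|w|^m=r(w/z)$. By \eqref{eq:images},
\[
G(\cdot,w)=\frac{\chi(h/\eps)}{2\pi m\,h}\,\nabla^\perp h .
\]
This is $\nabla^\perp$ of a function of $h$, so it is divergence free, and so is $V_\eps f$.
\end{proof}

\begin{lemma}[Transport of test functions]\label{lem:flow}
Let $f(t)$, $t\ge0$, be a weak-$*$ continuous family of symmetric functions bounded by $M$, and let $b(t)=V_\eps f(t)$. The flow $X_{t,s}$ of $b$, from time $s$ to time $t$, is an area-preserving $C^1$ diffeomorphism of $\CC_*$ that commutes with multiplication by $\zeta$. For $\psi\in C^1_c(\CC_*)$ and $t>0$, the function $\varphi(s)=\psi\circ X_{t,s}$ belongs to $C^1_c([0,t]\times\CC_*)$ and satisfies
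\begin{equation}\label{eq:dual}
\partial_s\varphi+b\cdot\nabla\varphi=0,\qquad\varphi(t)=\psi,\qquad
[\varphi(s)]\le e^{CM\ell(t-s)}[\psi].
\end{equation}
\end{lemma}

\begin{proof}
Since $z\mapsto G(z,\cdot)\in L^1$ is $C^1$, both $b$ and $\nabla b$ are continuous on $[0,\infty)\times\CC_*$. The classical theory of ODEs applies, and \eqref{eq:Veps} gives
\[
e^{-CM|t-s|}|z|\le|X_{t,s}(z)|\le e^{CM|t-s|}|z|,\qquad
|\nabla X_{t,s}|\le e^{CM\ell|t-s|},
\]
the latter in operator norm. In particular no trajectory reaches $0$ or $\infty$, so the flow is global and $\varphi$ has compact support. The flow preserves area because $\nabla\cdot b=0$, and it commutes with $\zeta$ because $b$ is symmetric. The function $\varphi$ is constant along trajectories, which is the equation in \eqref{eq:dual}. Lastly,
\[
|z|\,|\nabla\varphi(s,z)|\le e^{CM\ell(t-s)}\,|X_{t,s}(z)|\,\big|\nabla\psi(X_{t,s}(z))\big| ,
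\]
and we integrate in $z$.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Two bounded symmetric solutions of \eqref{eq:distr} with the same initial value coincide.
\end{lemma}

\begin{proof}
Let $\om,\tom$ be the solutions, both weak-$*$ continuous and bounded by $M>0$. Let $u=V\om$, $\tilde u=V\tom$, and
\[
D(t)=\sup_{z\ne0}\frac{|u(t,z)-\tilde u(t,z)|}{|z|}.
\]
The function $D$ is bounded by \eqref{eq:linear}. It is measurable, being a supremum of continuous functions of $t$.

Fix $\eps$, $t$, and a real $\psi\in C^1_c(\CC_*)$. Take $b=V_\eps\om$ and let $\varphi$ be given by Lemma \ref{lem:flow}. We insert $\varphi$ in \eqref{eq:weak} for both solutions, subtract, and use $\partial_s\varphi=-b\cdot\nabla\varphi$:
\begin{equation}\label{eq:identity}
\int(\om-\tom)(t)\,\psi
=\int_0^t\!\int\big(\om\,(u-b)-\tom\,(\tilde u-b)\big)\cdot\nabla\varphi\,dz\,ds .
\end{equation}
By \eqref{eq:Veps}, $|u-b|\le CM\eps|z|$ and $|\tilde u-b|\le(D+CM\eps)|z|$. Together with \eqref{eq:dual}, this gives
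\begin{equation}\label{eq:tested}
\Big|\int(\om-\tom)(t)\,\psi\Big|
\le CM\,[\psi]\int_0^te^{CM\ell(t-s)}\big(D(s)+M\eps\big)\,ds .
\end{equation}
This inequality extends to every integrable $C^1$ function $\psi$ with $[\psi]<\infty$. Indeed, take $\eta_n\in C_c^\infty(\CC_*)$ with $0\le\eta_n\le1$, $|z||\nabla\eta_n|\le C$, and $\eta_n=1$ for $1/n\le|z|\le n$. Then $\eta_n\psi\to\psi$ in $L^1$ and $[\eta_n\psi]\le[\psi]+o(1)$.

Now fix $z\ne0$ and let $\psi_z(w)=|z|^{-2}k_\eps(w/z)$. By \eqref{eq:V}, a change of variables, and \eqref{eq:kernel},
\[
\int(\om-\tom)\,\psi_z=\frac{V_\eps(\om-\tom)(z)}{z},\qquad
[\psi_z]=[k_\eps]\le C\ell .
\]
Apply \eqref{eq:tested} to the real and imaginary parts of $\psi_z$. Replacing $V_\eps$ by $V$ costs at most $CM\eps$, by \eqref{eq:Veps}. Taking the supremum over $z$, we find a constant $C_0=C_0(m)$ such that $E=D+M\eps$ satisfies
\begin{equation}\label{eq:closed}
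E(t)\le C_0M\eps+A\int_0^te^{A(t-s)}E(s)\,ds,\qquad A=C_0M\ell .
\end{equation}
Gr\"onwall's inequality, applied to $e^{-At}E(t)$, yields
\[
D(t)\le C_0M\eps\,e^{2At}=C_0M\,\eps^{\,1-2C_0Mt}.
\]
The left side does not depend on $\eps$. Letting $\eps\to0$, we get $u=\tilde u$ for $t\le\tau:=1/(4C_0M)$, and taking the curl, $\om=\tom$ for these times. By \eqref{eq:weak} the argument can be restarted at $\tau,2\tau,\dots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Lemmas \ref{lem:BS} and \ref{lem:unique}, we have to construct one solution. Let $M=\|\om_0\|_{L^\infty}$.

\medskip
(i) Time stepping

\smallskip
Set $\om^\eps(0)=\om_0$. Suppose that $\om^\eps(j\eps)$ has been defined, and is symmetric and bounded by $M$. Let $X$ be the flow of the time-independent field $V_\eps\om^\eps(j\eps)$, and set
\[
\om^\eps(t)=\om^\eps(j\eps)\circ X_{t,j\eps}^{-1},\qquad j\eps\le t\le(j+1)\eps .
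\]
By Lemma \ref{lem:flow}, this function is again symmetric and bounded by $M$. So $\om^\eps$ is defined for all $t\ge0$. On each step, area preservation gives
\[
\int\om^\eps(t)\varphi(t)=\int\om^\eps(j\eps,z)\,\varphi(t,X_{t,j\eps}(z))\,dz .
\]
Differentiating in $t$, we see that $\om^\eps$ satisfies \eqref{eq:weak} with $u$ replaced by
\[
b^\eps(t)=V_\eps\om^\eps(t_\eps),\qquad t_\eps=\eps\lfloor t/\eps\rfloor .
\]

\medskip
(ii) Compactness

\smallskip
Since $|b^\eps|\le CM|z|$, for each $\psi\in C_c^1(\CC)$ the functions $t\mapsto\int\om^\eps(t)\psi$ are uniformly bounded and have Lipschitz constant at most $CM^2[\psi]$. Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable set of such $\psi$ that is dense in $L^1$. We obtain a sequence $\eps\to0$ and a weak-$*$ continuous family $\om(t)$ such that
\[
\int\om^\eps(t)\psi\longrightarrow\int\om(t)\psi
\qquad\text{locally uniformly in $t\ge0$, for every }\psi\in L^1 .
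\]
Each $\om(t)$ is symmetric and bounded by $M$, and $\om(0)=\om_0$. As the convergence is locally uniform in time, $\om^\eps(t_\eps)$ also tends weak-$*$ to $\om(t)$.

\medskip
(iii) Passage to the limit

\smallskip
Since $k_\eps\to k$ in $L^1$, for every $t$ and every $z\neq0$ we have
\[
b^\eps(t,z)=\frac1{\bar z}\int k_\eps(w/z)\,\om^\eps(t_\eps,w)\,dw
\longrightarrow V\om(t)(z)=:u(t,z).
\]
Let $\varphi$ be a test function. By dominated convergence, $b^\eps\cdot\nabla\varphi\to u\cdot\nabla\varphi$ in $L^1(\CC)$ at each time. Hence $\int\om^\eps\,b^\eps\cdot\nabla\varphi\to\int\om\,u\cdot\nabla\varphi$ at each time, with a uniform bound. The remaining terms of \eqref{eq:weak} are linear in $\om^\eps$. So $\om$ satisfies \eqref{eq:weak}, and it is a global solution.
\end{proof}

\section{Consequences of the argument}\label{sec:cons}

\subsection{Dependence on the initial data}

\begin{corollary}
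Let $\om,\tom$ be two solutions bounded by $M$, with possibly different initial values, and let $D$ be as above. For all $t\ge0$ and $0<\eps\le\frac12$,
\[
D(t)\le C\eps^{-CMt}\big(M\eps+D(0)\log(1/\eps)\big).
\]
\end{corollary}

\begin{proof}
The right side of \eqref{eq:identity} acquires the term
\[
\int(\om_0-\tom_0)\,\varphi(0)=-\int(u-\tilde u)(0)\cdot\nabla^\perp\varphi(0),
\]
whose modulus is at most $D(0)e^{CM\ell t}[\psi]$. After enlarging $C_0$, this adds $C_0\ell D(0)e^{At}$ to the right side of \eqref{eq:closed}. We conclude by Gr\"onwall's inequality as before.
\end{proof}

\subsection{Particle trajectories}

The solutions in \cite{EJ} come with an area-preserving flow that transports the vorticity. Such a solution satisfies \eqref{eq:weak}, by the computation in step (i), so Lemma \ref{lem:unique} applies to it. Conversely, our solution has such a flow. Theorem \ref{thm:main} therefore holds for either notion of solution.

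\begin{corollary}
Let $(\om,u)$ be the solution in Theorem \ref{thm:main}. For each $s\ge0$ and $z\in\CC$, exactly one integral curve $t\mapsto\Phi_{t,s}(z)$ of $u$ passes through $z$ at time $s$. The maps $\Phi_{t,s}$ are area-preserving homeomorphisms of the plane, and $\om(t)=\om_0\circ\Phi_{t,0}^{-1}$ a.e.
\end{corollary}

\begin{proof}
Let $|\om|\le M$, let $b=V_\eps\om$, and let $X$ be the flow of $b$, extended by $X_{t,s}(0)=0$. By \eqref{eq:Veps}, $b$ is $CM\ell$-Lipschitz on $\CC$ and tends to $u$ locally uniformly. So $u$ is continuous, and by Peano's theorem and \eqref{eq:linear} it has a global integral curve $\gamma$ with $\gamma(s)=z$. For any such curve, \eqref{eq:Veps} and Gr\"onwall's inequality give
\[
|\gamma(t)-X_{t,s}(z)|\le CM\eps\,|t-s|\,e^{CM\ell|t-s|}\,|z|\le C\eps^{1/2}|z|
\qquad\text{if }|t-s|\le c/M .
\]
For these times $\gamma$ is therefore unique, and $X_{t,s}\to\Phi_{t,s}$ locally uniformly as $\eps\to0$. Thus $\Phi_{t,s}$ is continuous, with inverse $\Phi_{s,t}$.

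Let $\psi\in C_c^1(\CC_*)$ and $0\le t-s\le c/M$. The functions $\psi\circ X_{t,s}$ are supported in a fixed compact set and converge uniformly to $\psi\circ\Phi_{t,s}$. Hence $\int\psi\circ\Phi_{t,s}=\int\psi$, and $\Phi_{t,s}$ preserves area. By \eqref{eq:weak}, \eqref{eq:Veps} and \eqref{eq:dual},
\[
\Big|\int\om(t)\psi-\int\om(s)\,\psi\circ X_{t,s}\Big|
=\Big|\int_s^t\!\int\om\,(u-b)\cdot\nabla\varphi\Big|\le CM\eps^{1/2}[\psi].
\]
In the limit we obtain $\om(t)=\om(s)\circ\Phi_{t,s}^{-1}$. Longer time intervals are handled by composing finitely many of these maps.
\end{proof}

\end{document}
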